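\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{exam}[theorem]{Example}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\im}{Im}
\newcommand{\X}{\mathcal X}

\begin{document}
\title[The Schr\"oder-Bernstein theorem for invariant modules]{A short proof of the Schr\"oder-Bernstein theorem for modules invariant in their envelopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Schr\"oder-Bernstein theorem of Guil Asensio, Kalebo\u{g}az and Srivastava for modules invariant under endomorphisms of their envelopes. After one observation on endomorphisms of square zero, the same argument proves their results on automorphism-invariant modules, with no use of pseudo-injectivity, Jacobson radicals or functor categories. It also gives the extension to general envelopes which they left open.
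\end{abstract}

\maketitle

\section{Introduction}

\noindent Two sets which embed in each other have the same cardinality. The Schr\"oder-Bernstein problem asks for which other structures mutual embeddings force an isomorphism. For Banach spaces even complemented embeddings do not suffice, as Gowers showed in \cite{Gowers}. For modules, Bumby \cite{Bumby} settled the injective and quasi-injective cases. Positive answers followed for continuous modules \cite{MR}, for pure-injective modules with pure embeddings (see \cite{W}), and for automorphism-invariant modules of finite Goldie dimension \cite{AFT}. Guil Asensio, Kalebo\u{g}az and Srivastava \cite{GKS} carried Bumby's theorem over to general envelopes and removed the finiteness assumption of \cite{AFT}. The purpose of this note is to simplify their proofs.

Fix a class $\X$ of modules, closed under isomorphisms and direct summands. As in \cite{GKS}, we suppose that each module $M$ has a monomorphic {\em $\X$-envelope}, which we write as an inclusion $M\subseteq X(M)$. This means that $X(M)\in\X$, that every homomorphism from $M$ to a member of $\X$ extends to $X(M)$, and that every endomorphism of $X(M)$ fixing $M$ pointwise is an automorphism. Envelopes are unique up to isomorphism, and a member of $\X$ is its own envelope. Following \cite{GTS}, we call $M$ {\em $\X$-endomorphism invariant} if all endomorphisms of $X(M)$ map $M$ into $M$, and {\em $\X$-automorphism invariant} if all automorphisms do.

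The main theorem of \cite{GKS}, Theorem 2.7 there, says that two $\X$-endomorphism invariant modules $M$ and $N$ with $\X$-strongly pure monomorphisms in both directions are isomorphic, provided that $N$ is $\X$-strongly purely closed (these terms are recalled in Section 2). Its original proof builds the isomorphism inside $M$ and $N$. It cuts an auxiliary summand out of $M$, identifies its envelope, proves that it is invariant, and then constructs two comparison maps and shows that they are invertible. We need none of these steps. A split monomorphism $\hat f:X(M)\to X(N)$, with left inverse $r$, lets us write any $\varphi:X(M)\to X(N)$ as
\[
\varphi=(\varphi r)\hat f, \qquad \varphi r\in\End(X(N)).
\]
So if $\hat f$ maps $M$ into $N$, then {\em every} $\varphi$ does. It is therefore enough to know that the envelopes are abstractly isomorphic, and this follows from an Eilenberg swindle.

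The proof in \cite{GKS} for automorphism-invariant modules is a separate one. It relies on the theorem that such modules are pseudo-injective \cite{ESS} and on the description of the radical of their endomorphism rings, and it reaches pure-injective envelopes through a functor category. In Section 3 we use the displayed identity again, choosing the isomorphism $\varphi$ so that $\varphi r$ lies in the subring generated by the automorphisms. This proves \cite[Theorem 3.1 and Corollary 3.2]{GKS} together. It also establishes the extension proposed in \cite[Remark 3.3]{GKS}, of which we know no earlier proof.

Several ingredients come from earlier work. Taking the envelope of an infinite sum of complements, and comparing the envelopes before the modules, are ideas of Bumby. The use of strong purity for that infinite sum is from \cite{GKS}. The form of the swindle in Lemma~\ref{swindle} is closest to the proof of Zhang \cite[Theorem 3.3]{Zhang}, which treats relative injective modules, that is, modules equal to their envelopes. Lemma~\ref{square} is a variant of the classical fact that matrix rings of size at least two are generated by their units (see \cite{H}). Related arguments were applied to automorphism-invariant modules in \cite{ESS,GTS,LZ}.

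Rings have an identity, and modules are unitary right modules. To {\em fix} a submodule will always mean to fix it pointwise. The proofs of Theorems~\ref{endo} and~\ref{auto} use no result from the literature.

\section{Modules invariant under endomorphisms of their envelopes}

\noindent We use two definitions from \cite{GKS}. A homomorphism $f:M\to N$ is an {\em $\X$-strongly pure monomorphism} if every homomorphism from $M$ to a member of $\X$ factors through $f$. Write $\add[N]$ for the class of direct summands of the finite powers of $N$. Then $N$ is {\em $\X$-strongly purely closed} if all direct limits of split monomorphisms between members of $\add[N]$ are $\X$-strongly pure monomorphisms.

\begin{exam}\label{examples}
A direct limit of split monomorphisms is a pure monomorphism. This gives the three standard settings.
\begin{enumerate}
\item If $\X$ consists of the injective modules, then all monomorphisms are $\X$-strongly pure and all modules are $\X$-strongly purely closed.
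\item If $\X$ consists of the pure-injective modules, then all pure monomorphisms are $\X$-strongly pure, and again all modules are $\X$-strongly purely closed.
\item Let $\X$ consist of the cotorsion modules, that is, the modules $C$ with $\operatorname{Ext}^1(F,C)=0$ for all flat $F$. Every module $N$ has a monomorphic cotorsion envelope, and $X(N)/N$ is flat (\cite{BEE}, \cite[Section 3.4]{Xu}). A pure monomorphism into a flat module has flat cokernel, so it is $\X$-strongly pure. Hence flat modules are $\X$-strongly purely closed, and so are their envelopes, which are again flat.
\end{enumerate}
\end{exam}

Our first lemma is standard (see \cite[Section 1.2]{Xu}). We include its proof for completeness.

\begin{lem}\label{basic}
Let $A$ and $B$ be modules.
\begin{enumerate}
\item An $\X$-strongly pure monomorphism $f:A\to B$ extends to a split monomorphism $\hat f:X(A)\to X(B)$.
\item $X(A\oplus B)\cong X(A)\oplus X(B)$.
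\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\hat f$ be any extension of $f$. Factor the inclusion $A\to X(A)$ as $hf$, and extend $h$ to $\hat h:X(B)\to X(A)$. Then $\hat h\hat f$ fixes $A$, so it is an automorphism.

(2) The two projections of $Z=X(A)\oplus X(B)$ extend to $X(Z)$, so $Z$ is a direct summand of $X(Z)$ and lies in $\X$. Maps from $A\oplus B$ to members of $\X$ extend to $Z$ componentwise. If an endomorphism $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of $Z$ fixes $A\oplus B$, then $a$ fixes $A$ and so is invertible. As $b(B)=0$, the map $d-ca^{-1}b$ fixes $B$ and is invertible too. Hence the matrix is invertible, and $Z$ is an envelope of $A\oplus B$.
\end{proof}

Next comes the swindle. Only its first assertion is needed in this section.

\begin{lem}\label{swindle}
Suppose that $N\cong M\oplus A$ and $M\cong N\oplus B$, where $N$ is $\X$-strongly purely closed. Then $X(M)\cong X(N)$. Moreover, $X(N)$ has a direct summand $Q$ such that
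\[
Q\cong Q\oplus X(A)\cong Q\oplus X(B)\cong Q\oplus Q.
\]
\end{lem}

\begin{proof}
Since $N\cong A\oplus B\oplus N$, we can split off copies $C_1,C_2,\dots$ of $A\oplus B$ one after another, obtaining $N=C_1\oplus\dots\oplus C_n\oplus N_n$ with $N_n\cong N$ for all $n$. The inclusion of $P=\bigoplus_{i\geq1}C_i$ in $N$ is the direct limit of the split inclusions $C_1\oplus\dots\oplus C_n\to N$, so it is $\X$-strongly pure. By Lemma~\ref{basic}(1), $X(N)$ has a direct summand $Q\cong X(P)$. Now $P\cong A^{(\mathbb N)}\oplus B^{(\mathbb N)}$, whence
\[
P\cong P\oplus A\cong P\oplus B\cong P\oplus P.
\]
Taking envelopes gives the stated isomorphisms for $Q$, by Lemma~\ref{basic}(2). Finally, if $X(N)=K\oplus Q$, then
\[
X(M)\cong X(N)\oplus X(B)=K\oplus Q\oplus X(B)\cong K\oplus Q=X(N).\qedhere
\]
\end{proof}

We can now prove \cite[Theorem 2.7]{GKS}, where $f$ is written as an inclusion. The case $M,N\in\X$ is \cite[Theorem 2.4]{GKS}.

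\begin{theorem}\label{endo}
Let $f:M\to N$ and $g:N\to M$ be $\X$-strongly pure monomorphisms between $\X$-endomorphism invariant modules. If $N$ is $\X$-strongly purely closed, then $M\cong N$.
\end{theorem}

\begin{proof}
By Lemma~\ref{basic}(1), $f$ extends to a map $\hat f:X(M)\to X(N)$ with a left inverse $r$. For every $\varphi:X(M)\to X(N)$ we have
\[
\varphi(M)=\varphi r\hat f(M)\subseteq\varphi r(N)\subseteq N,
\]
because $\varphi r$ is an endomorphism of $X(N)$. Using $g$ instead, we see that every homomorphism $X(N)\to X(M)$ maps $N$ into $M$.

In particular, $r$ restricts to a left inverse of $f$, and likewise $g$ splits. So Lemma~\ref{swindle} provides an isomorphism $X(M)\to X(N)$. This map and its inverse restrict to mutually inverse maps between $M$ and $N$.
\end{proof}

In the settings of Example~\ref{examples} we recover the following result.

\begin{cor}[{\cite{Bumby}, \cite[Corollary 2.8]{GKS}}]
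Quasi-injective modules which embed in each other are isomorphic. Modules which embed purely in each other are isomorphic if both are invariant under endomorphisms of their pure-injective envelopes, or if both are flat and invariant under endomorphisms of their cotorsion envelopes.
\end{cor}

\section{Modules invariant under automorphisms of their envelopes}

\noindent When $N$ is only $\X$-automorphism invariant, the inclusion $\varphi r(N)\subseteq N$ needs a reason. The next lemma supplies one for a suitable $\varphi$.

\begin{lem}\label{square}
Let $Z=K\oplus U\oplus V$ with $U\cong V$, and let $N$ be a submodule invariant under all automorphisms of $Z$. If $h\in\End(Z)$ vanishes on $K$, then $h(N)\subseteq N$.
\end{lem}

\begin{proof}
The endomorphisms mapping $N$ into $N$ form a subring of $\End(Z)$. It contains every $z$ with $z^2=0$, since $1+z$ is an automorphism. Write $h$ as the sum of its matrix entries, each extended by zero to $Z$. The off-diagonal entries have square zero. The entry $U\to U$ factors as $U\to V\to U$, so it is a product of two endomorphisms of square zero. The same applies to the entry $V\to V$, and the entry $K\to K$ is zero.
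\end{proof}

\begin{theorem}\label{auto}
Let $f:M\to N$ and $g:N\to M$ be $\X$-strongly pure monomorphisms between $\X$-automorphism invariant modules. If $X(N)$ is $\X$-strongly purely closed, then $M\cong N$.
\end{theorem}

\begin{proof}
Extend $f$ and $g$ to split monomorphisms $\hat f$ and $\hat g$, and write $X(N)=\im\hat f\oplus A$ and $X(M)=\im\hat g\oplus B$. The modules $X(M)$, $X(N)$, $A$ and $B$ are their own envelopes. So Lemma~\ref{swindle}, applied to $X(M)$ and $X(N)$, gives a direct summand $Q$ of $X(N)$ with
\begin{equation}\label{star}
Q\cong Q\oplus A\cong Q\oplus B\cong Q\oplus Q.\tag{$*$}
\end{equation}
As $\hat g(Q)$ is a direct summand of $X(M)$, the situation is now symmetric in $M$ and $N$.

Write $X(M)=K\oplus\hat g(Q)$. Then $X(N)=\hat f(K)\oplus W$, where $W=\hat f\hat g(Q)\oplus A\cong Q$. Hence there is an isomorphism $\varphi:X(M)\to X(N)$ which agrees with $\hat f$ on $K$. Let $r$ be a left inverse of $\hat f$. Then $\varphi r-1$ vanishes on $\hat f(K)$, and $W\cong Q\oplus Q$, so Lemma~\ref{square} shows that $\varphi r(N)\subseteq N$. As before,
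\[
\varphi(M)=\varphi r\hat f(M)\subseteq\varphi r(N)\subseteq N.
\]
By symmetry, there is an isomorphism $\psi:X(N)\to X(M)$ with $\psi(N)\subseteq M$. The automorphism $\varphi\psi$ and its inverse both map $N$ into $N$, so $N=\varphi\psi(N)\subseteq\varphi(M)$. Thus $\varphi$ maps $M$ isomorphically onto $N$.
\end{proof}

Parts (1) and (2) of the next corollary are \cite[Theorem 3.1 and Corollary 3.2]{GKS}. Part (3) was left open in \cite[Remark 3.3]{GKS}.

\begin{cor}
Two modules are isomorphic in each of the following cases.
\begin{enumerate}
\item They embed in each other and are invariant under automorphisms of their injective envelopes.
\item They embed purely in each other and are invariant under automorphisms of their pure-injective envelopes.
\item They are flat, embed purely in each other, and are invariant under automorphisms of their cotorsion envelopes.
\end{enumerate}
\end{cor}

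\begin{proof}
Example~\ref{examples} verifies the hypotheses of Theorem~\ref{auto}.
\end{proof}

All the Schr\"oder-Bernstein results of \cite{GKS} have now been proved. We add two further conditions which yield \eqref{star}. The first is the one proposed in \cite[Remark 3.3]{GKS}. The second shows that Theorem~\ref{endo} holds word for word for $\X$-automorphism invariant modules.

\begin{theorem}\label{general}
In Theorem~\ref{auto}, the hypothesis on $X(N)$ may be replaced by either of the following.
\begin{enumerate}
\item The ring $S=\End(X(N))$ is cotorsion as a right $S$-module.
\item The module $N$ is $\X$-strongly purely closed.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $Z=X(N)$ and keep $A$ and $B$ as in the proof of Theorem~\ref{auto}. That proof used the hypothesis on $Z$ only to find a direct summand $Q$ satisfying \eqref{star}.

(1) The functor $\Hom(Z,-)$ is an equivalence from $\add[Z]$, which contains $X(M)$, $A$ and $B$, to the finitely generated projective right $S$-modules. The latter are flat and cotorsion. By Example~\ref{examples}(3), we may apply Lemma~\ref{swindle} to $\Hom(Z,X(M))$ and $S_S$, using cotorsion envelopes over $S$. The resulting summand of $S_S$ corresponds under the equivalence to the required $Q$.

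(2) Since $Z\cong A\oplus B\oplus Z$, we can successively split off copies $A_i$ of $A$ and $B_i$ of $B$, so that
\[
Z=A_1\oplus B_1\oplus\dots\oplus A_n\oplus B_n\oplus Z_n\qquad(n\geq1).
\]
Put $A_i'=N\cap A_i$ and $B_i'=N\cap B_i$. For even $n$, Lemma~\ref{square} shows that every endomorphism of $Z$ vanishing on $Z_n$ maps $N$ into $N$. Apply this to the projections onto the $A_i$ and $B_i$, and to isomorphisms $A_i\to A_j$ and $B_i\to B_j$ and their inverses, all extended by zero. We obtain
\[
N=A_1'\oplus B_1'\oplus\dots\oplus A_n'\oplus B_n'\oplus(N\cap Z_n),\qquad A_i'\cong A_j',\quad B_i'\cong B_j'.
\]
Hence the inclusion of $P=\bigoplus_{i\geq1}(A_i'\oplus B_i')$ in $N$ is $\X$-strongly pure, and $P\cong P\oplus A_1'\cong P\oplus B_1'\cong P\oplus P$.

Moreover, $A_1$ is an envelope of $A_1'$. Indeed, a map from $A_1'$ to a member of $\X$ extends to $N$, then to $Z$, and so to $A_1$. An endomorphism of $A_1$ fixing $A_1'$, extended by the identity on the other summands, fixes $N$ and is therefore invertible. Likewise $B_1$ is an envelope of $B_1'$. By Lemma~\ref{basic}, $Z$ has a direct summand $Q\cong X(P)$, and it satisfies \eqref{star}.
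\end{proof}

We end by noting that invariance alone is not enough.

\begin{exam}
Let $\X$ be the class of all modules. Then each module is its own envelope, hence $\X$-endomorphism invariant, and the $\X$-strongly pure monomorphisms are the split ones. Over a suitable von Neumann regular ring there are non-isomorphic modules each of which is isomorphic to a direct summand of the other \cite[Example 2.3]{DER}. So the closedness hypothesis cannot simply be deleted from Theorem~\ref{endo} or Theorem~\ref{auto}.
\end{exam}

\end{document}
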